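\documentclass[12pt,notitlepage]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Int}{Int}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Countably many flat cells need not shrink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bing proved in 1957 that an upper semicontinuous decomposition of $S^3$ into points and countably many starlike sets is shrinkable. Denman and Starbird extended this to sets that are only ambiently homeomorphic to starlike sets, and Daverman asked whether their theorem holds in higher dimensions. We show that it fails in every dimension $n\geq 4$. For each $k\geq n-2$ we construct a decomposition of $S^n$ into points and countably many flat $k$-cells whose quotient is not a manifold. The construction combines higher dimensional Bing links with engulfing. Together with known results, it determines exactly the pairs $(n,k)$ for which countably many flat $k$-cells in $S^n$ can always be shrunk.
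\end{abstract}
\maketitle

\section{Background}

An upper semicontinuous decomposition $G$ of $S^n$ is \emph{shrinkable} if the quotient map $S^n\to S^n/G$ is a uniform limit of homeomorphisms. It is \emph{countable} if it has only countably many nondegenerate elements, and \emph{null} if only finitely many elements exceed any given positive diameter. A compact subset of $\R^n\subset S^n$ is \emph{starlike} if it is a union of segments with a common endpoint. Its images under homeomorphisms of $S^n$ are called \emph{starlike-equivalent}. Flat cells are the simplest examples.

Many constructions in geometric topology depend on deciding whether a decomposition is shrinkable. For instance, the Cantor sets classified by Garity, Repov\v{s}, Wright and \v{Z}eljko \cite{GRWZ} are obtained by shrinking nested Bing and Whitehead links, by a criterion of Ancel and Starbird \cite{AS} and Wright \cite{Wr}. The present paper concerns the shrinking problem itself. It does not address the classification questions raised in \cite{GRWZ}.

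Bing \cite{Bi1} showed that a countable decomposition of $S^3$ is shrinkable if its elements are starlike, or if they are tame arcs. His dogbone space \cite{Bi2} shows that countability is needed. Cellularity of the elements is not enough, even for null decompositions. Bing \cite{Bi3} proved this in dimension three, and Daverman \cite{Da79} and Daverman and Walsh \cite{DW} proved it in higher dimensions.

Being starlike is not a topological property, and it is natural to ask whether it can be weakened to being starlike-equivalent. Bean \cite{Be} did this for null decompositions. His theorem holds in all dimensions \cite[Section 8]{Da86}, and it is one of the shrinking results in Freedman's work on $4$-manifolds \cite{Fr}; see \cite{MOR} for a recent extension. For countable decompositions of $S^3$ that are not null, Starbird and Woodruff \cite{SW} handled tame $3$-cells, and Denman and Starbird \cite{DS} handled all starlike-equivalent sets. In higher dimensions, Lay \cite{La} handled $1$-dimensional starlike-equivalent sets, and work of Edwards covers cells of codimension at least three. The general question appears in Daverman's problem list \cite{Da90}:

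\begin{quote}
\emph{Is every countable decomposition of $\R^n$ into starlike-equivalent sets shrinkable?}
\end{quote}

To our knowledge it has remained open for every $n\geq 4$. We prove that the answer is no in all of these dimensions, even for flat cells.

Several ingredients of the proof are classical. Obstructing a shrink with two disks that always meet a common element goes back to \cite{Bi2}. Pairing off parallel copies of links is the ramification method used in \cite{Ea, Da79}. Cutting a codimension two manifold into small linked pieces is due to Blankinship \cite{Bl} and to Daverman and Edwards \cite{DE}. Reducing sizes at the cost of one large element follows \cite{Bi3, Da79, DW}. The new step is Lemma \ref{shorten}, which makes that large element a flat cell.

Section \ref{LinkSection} fixes terminology, lists the known results that we use, and states the main theorem. Section \ref{CatchSection} introduces a way of detecting that a singular disk must meet a link. Section \ref{TrapSection} contains the inductive construction, and Section \ref{MainSection} completes the proof. Some open questions come last.

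\section{Properties of links and cells}\label{LinkSection}

\subsection{Links and Tubes}
Unless stated otherwise, $n\geq 4$. Manifolds, cells and arcs are piecewise linear (PL), and distances are measured in $\R^n\subset S^n$. A cell is \emph{flat} if a PL homeomorphism of $S^n$ carries it to a standard cube. Locally flat PL cells are flat. See \cite{RS} for this and for the regular neighborhood theory used below.

Let $I^2=[-1,1]^2$, and let $e_0,e_1$ be the standard basis of $\R^2$. A \emph{link} is a nonempty closed $(n-2)$-manifold $V\subset\R^n$, possibly disconnected, that has a product neighborhood $V\times I^2$ with $V=V\times 0$. Such a neighborhood is a \emph{tube}. If $\lambda$ is a component of $V$ and $w\in\Int I^2$, then $\lambda\times w$ is a \emph{parallel copy} of $\lambda$. A \emph{body} is a compact connected $n$-manifold in $\R^n$. A \emph{singular disk} is a continuous map $f\colon D^2\to S^n$.

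\subsection{Construction of Doubles}
Let $V\times I^2$ be a tube and let $F\subset V$ be a compact submanifold of codimension zero. For $0<r<1$ and $e\in\{e_0,e_1\}$, the \emph{double} of $F$ is
\[
\mathsf D(F,r,e)=\partial\bigl(F\times[-r,r]e\bigr).
\]
We allow $r$ to take different values on different components of $F$. A nonempty double is a link, since it is bicollared in the bicollared hypersurface $V\times(-1,1)e$. It meets $V\times 0$ in $\partial F$.

Suppose the interiors of $F$ and $F'$ cover $V$. Then $\partial F\cap\partial F'=\emptyset$, so $\mathsf D(F,r,e_0)$ and $\mathsf D(F',r',e_1)$ are disjoint. When $V$ is a circle in $\R^3$ and $F,F'$ are arcs, the two doubles form a Bing link.

\subsection{Geometric properties}
We use the following known results.

\begin{lemma}\label{known}\
\begin{enumerate}
\item \textup{(Engulfing; \cite{Mc}, \cite[Section 3.2]{DV}.)} Let $C$ be a cell-like compact subset of an open set $U\subset\R^n$. Then $C$ has a neighborhood $U'$ such that every compact polyhedron in $U'$ of dimension at most $n-3$ lies in the interior of an $n$-cell in $U$.
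\item \textup{(Bing's criterion; \cite[Section 5]{Da86}.)} A decomposition $G$ with quotient map $\pi$ is shrinkable if and only if, for each $\varepsilon>0$, there is a homeomorphism $h$ of $S^n$ such that $\pi h$ is within $\varepsilon$ of $\pi$ and $\operatorname{diam}h(g)<\varepsilon$ for all $g\in G$.
\item \textup{(\cite{Si} for $n\geq 5$, \cite{Qu} for $n=4$.)} If the elements of $G$ are cell-like and $S^n/G$ is an $n$-manifold, then $G$ is shrinkable.
\end{enumerate}
\end{lemma}

The next lemma will let us raise the dimension of a cell.

\begin{lemma}\label{thicken}
Let $g$ be a flat $j$-cell in an open set $U\subset\R^n$, with $j<n$. There is a map $c\colon S^n\to S^n$, arbitrarily close to the identity, such that:
\begin{itemize}
\item $c(U)\subset U$, and $c$ is the identity outside a compact subset of $U$;
\item $c^{-1}(g)$ is a flat $(j+1)$-cell;
\item $c$ restricts to a PL homeomorphism $S^n\setminus c^{-1}(g)\to S^n\setminus g$.
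\end{itemize}
\end{lemma}

\begin{proof}
Choose coordinates in which $g$ is a standard cube. For a small $\tau>0$, let $S_i=g\times[0,2^{-i}\tau]$. Inductively choose a PL homeomorphism $h_i$ that takes $S_{i-1}$ onto $S_i$ and moves points by at most $2^{-i}\tau$ in these coordinates. Its support can be placed in any neighborhood of $S_{i-1}$. Keep the supports in a fixed compact subset of $U$, and make the support of $h_i$ miss the image under $h_{i-1}\cdots h_1$ of the points at distance at least $1/i$ from $S_0$.

The maps $h_i\cdots h_1$ converge uniformly to a surjection $c$ that takes $S_0$ onto $g$. The sequence is eventually constant on each compact subset of $S^n\setminus S_0$, and the image of such a set misses $g$. The conclusions follow.
\end{proof}

\subsection{Main Result}

\begin{theorem}[\textbf{Main Theorem}]\label{MainTheorem}
Let $n\geq 4$ and $n-2\leq k\leq n$. There is an upper semicontinuous decomposition $G$ of $S^n$ into points and countably many flat $k$-cells that is not shrinkable. The quotient $S^n/G$ is not a manifold.
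\end{theorem}

\begin{remark}
The nondegenerate elements will be components of a compact subset of $\R^n$, so the theorem holds for $\R^n$ as well. It shows that for $n\geq 4$ one can neither omit the null hypothesis from Bean's theorem nor replace starlike by starlike-equivalent in Bing's theorem.
\end{remark}

\begin{corollary}
Let $n\geq 3$ and $1\leq k\leq n$. Every upper semicontinuous decomposition of $S^n$ into points and countably many flat $k$-cells is shrinkable if and only if $n=3$ or $k\leq n-3$.
\end{corollary}

\begin{proof}
Countable decompositions into starlike-equivalent sets are shrinkable when $n=3$ \cite{DS}, and when the sets are $1$-dimensional \cite{La}. For $n\geq 5$, Edwards proved that a countable decomposition into cell-like sets of embedding dimension at most $n-3$ is shrinkable \cite[Sections 23--24]{Da86}. Theorem \ref{MainTheorem} covers all the remaining cases.
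\end{proof}

\section{Catching Singular Disks}\label{CatchSection}

\subsection{The Target Group}

\begin{lemma}\label{group}
There is a nontrivial group $P$ with the following property. If $H\subset P$ is a finitely generated subgroup and $z$ is central in $H$, then $z=[a,b]$ for some $a,b\in P$ that commute with every element of $H$.
\end{lemma}

\begin{proof}
Let $(H,z)$ be such a pair in a group $P_i$. Take a Heisenberg group $\langle a,b\rangle$ in which $[a,b]$ is central and has the same order as $z$. The quotient of $H\times\langle a,b\rangle$ obtained by identifying $z$ with $[a,b]$ contains $H$. Amalgamate this quotient with $P_i$ along $H$. Doing this for all pairs gives a group $P_{i+1}\supset P_i$. Start with $P_0=\Z$ and let $P=\bigcup_iP_i$.
\end{proof}

Fix this group, and let $K$ be an aspherical CW complex with $\pi_1(K)=P$.

\subsection{Catching and Replacing}

\begin{definition}
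Let $V$ be a link in the interior of a body $Q$. The pair $(Q,V)$ \emph{catches} a singular disk $f$ if there is a map $\Phi\colon Q\setminus V\to K$ such that the restriction of $\Phi f$ to $f^{-1}(\partial Q)$ does not extend to a map $f^{-1}(Q)\to K$.
\end{definition}

A disk that is caught must meet $V$, since otherwise $\Phi f$ is itself an extension.

\begin{definition}
Let $V$ and $V'$ be links in an open set $U$. We say that $V'$ \emph{replaces} $V$ in $U$ if there is a compact set $C$, with $V\cup V'\subset C\subset U$, such that every map $\Phi\colon U\setminus V\to K$ agrees outside $C$ with some map $U\setminus V'\to K$.
\end{definition}

The following facts are immediate.
\begin{itemize}
\item Replacement is transitive, and it persists when $U$ or $V'$ is enlarged.
\item If $(Q,V)$ catches $f$ and $V'$ replaces $V$ in $\Int Q$, then $(Q,V')$ catches $f$.
\item Suppose $c\colon U\to U$ is the identity outside a compact set and $c^{-1}(V)$ is a link. Then $c^{-1}(V)$ replaces $V$, by means of $\Phi c$. In particular, $V$ is replaced by its image under a compactly supported PL homeomorphism of $U$. It is also replaced by any link made of one parallel copy of each component, taken in a tube in $U$.
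\end{itemize}

\begin{lemma}\label{localize}
Suppose $(Q,V)$ catches $f$. Let $Q_1,\dots,Q_s$ be disjoint bodies in $\Int Q$ that meet $V$ and whose interiors cover $V$. Then some $(Q_i,V\cap Q_i)$ catches $f$.
\end{lemma}

\begin{proof}
Let $\Phi$ show that $(Q,V)$ catches $f$. If the conclusion fails, then for each $i$ the restriction of $\Phi f$ to $f^{-1}(\partial Q_i)$ extends over $f^{-1}(Q_i)$. These extensions, together with $\Phi f$ on $f^{-1}(Q\setminus\bigcup_i\Int Q_i)$, contradict the choice of $\Phi$.
\end{proof}

\begin{lemma}\label{select}
Suppose $(Q,V)$ catches $f$, and fix a tube about $V$ in $\Int Q$. Assign to each component $\lambda$ of $V$ a nonempty collection of pairs $(Q',\lambda')$, where $\lambda'$ is a parallel copy of $\lambda$ and $Q'\subset\Int Q$ is a body containing $\lambda'$ in its interior. Assume that bodies assigned to different components are disjoint. Then there is a component $\lambda$ all of whose pairs catch $f$.
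\end{lemma}

\begin{proof}
Otherwise, choose for each $\lambda$ a pair that does not catch $f$. The chosen copies form a link that replaces $V$. This contradicts Lemma \ref{localize}.
\end{proof}

\subsection{Replacement by Doubles}

\begin{theorem}\label{double}
Let $V\times I^2$ be a tube in an open set $U$. Let $F,F'\subset V$ be compact submanifolds of codimension zero whose interiors cover $V$. Then
\[
V'=\mathsf D(F,r,e_0)\cup\mathsf D(F',r',e_1)
\]
replaces $V$ in $U$.
\end{theorem}

\begin{proof}
We may treat each component separately, so assume $V$ is connected. If $F$ or $F'$ is all of $V$, then $V'$ contains a parallel copy of $V$ and we are done. Otherwise $A=V\setminus\Int F$ and $A'=V\setminus\Int F'$ are disjoint nonempty compact sets. Define $u\colon V\to\R$ by
\[
u(v)=\frac{d(v,A')-d(v,A)}{d(v,A')+d(v,A)}+d(v,F)-d(v,F').
\]
Then $F=\{u\leq 1\}$ and $\partial F=\{u=1\}$, while $F'=\{u\geq-1\}$ and $\partial F'=\{u=-1\}$. Extend $r$ and $r'$ to continuous functions $V\to(0,1)$. Put $N=V\times I^2$ and define $\theta\colon N\to\R^3$ by
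\[
\theta(v,x,y)=\bigl(u(v),\,x/r(v),\,y/r'(v)\bigr).
\]
Then $V'=\theta^{-1}(C)$, where $C$ is the clasp
\[
C=\partial\bigl((-\infty,1]\times[-1,1]\times 0\bigr)\cup\partial\bigl([-1,\infty)\times 0\times[-1,1]\bigr).
\]
The clasp has a diagram with two crossings. Its Wirtinger presentation shows that $\pi_1(\R^3\setminus C)$ is free on two generators $a_0,b_0$, which can be chosen so that the loop $0\times\partial[-2,2]^2$ is conjugate to $[a_0,b_0]$. On $\partial N$, the map $\theta$ is homotopic in $\R\times(\R^2\setminus I^2)$ to $(v,x,y)\mapsto(0,2x,2y)$. Thus $\theta_*$ kills the first factor of $\pi_1(\partial N)=\pi_1(V)\times\Z$, and it sends the generator $\mu$ of the second factor to a conjugate of $[a_0,b_0]$.

Now let $\Phi\colon U\setminus V\to K$ be given, and let $\varphi\colon\pi_1(V)\times\Z\to P$ be induced by $\Phi|\partial N$. The element $z=\varphi(\mu)$ is central in the finitely generated image $H$ of $\varphi$. Choose $a,b$ as in Lemma \ref{group}, and define $\psi\colon\pi_1(\R^3\setminus C)\to P$ by $\psi(a_0)=a$ and $\psi(b_0)=b$. Since $z$ commutes with $a$ and $b$, we have $\psi\theta_*(\mu)=z$.

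Let $p\colon N\setminus V'\to V$ be the projection. The images of $\varphi$ and $\psi$ commute, so
\[
\gamma\longmapsto\varphi(p_*\gamma)\,\psi(\theta_*\gamma)
\]
is a homomorphism $\pi_1(N\setminus V')\to P$. It restricts to $\varphi$ on $\pi_1(\partial N)$. Since $K$ is aspherical, $\Phi|\partial N$ extends over $N\setminus V'$.
\end{proof}

\begin{theorem}\label{small}
Let $V$ be a link in an open set $U$ and let $\varepsilon>0$. Then $V$ is replaced in $U$ by a link whose components have diameter less than $\varepsilon$.
\end{theorem}

\begin{proof}
Let $x_1$ be the first coordinate on $\R^n$. Cover $x_1(V)$ by the interiors of a chain of closed intervals of length less than $\varepsilon/2n$, in which only consecutive intervals meet. Choose the endpoints to avoid the values of $x_1$ at the vertices of $V$. Let $F$ and $F'$ be the preimages in $V$ of the even and the odd intervals. Apply Theorem \ref{double} in a thin tube. Each component of the new link has $x_1$-width less than $\varepsilon/n$. Repeat with the other coordinates in turn, using tubes thin enough to preserve the earlier bounds.
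\end{proof}

The next result moves all of a link, apart from some cells, to a prescribed place.

\begin{theorem}\label{position}
Let $V$ be a link in a connected open set $U$, and let $O\subset U$ be a nonempty open set. Then $V$ is replaced in $U$ by a link $V'$ such that
\[
V'\setminus\Int B\subset O,
\]
where $B\subset V'$ consists of one $(n-2)$-cell in each component of $V'$.
\end{theorem}

\begin{proof}
Repeated use of Theorem \ref{small} gives links $V_1,V_2,\dots$, all replacing $V$, with tubes $U\supset N_1\supset N_2\supset\cdots$ such that the components of $N_i$ have diameter less than $1/i$. The intersection of the tubes is compact and totally disconnected, so it lies in a topological arc in $U$. Apply Lemma \ref{known}(1) to this arc, and choose $i$ with $N_i\subset U'$.

Delete an open $(n-2)$-cell from each component of $V_i$. What remains is a regular neighborhood in $V_i$ of a polyhedron $Y$ of dimension at most $n-3$. There is an $n$-cell $A\subset U$ with $Y\subset\Int A$. A small regular neighborhood of $Y$ in $V_i$ lies in $A$. By uniqueness of regular neighborhoods, the closure of its complement consists of one cell in each component. Finally, move $A$ into $O$ by a compactly supported PL homeomorphism of $U$, and let $V'$ be the image of $V_i$.
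\end{proof}

\section{Refinements of Traps}\label{TrapSection}

\subsection{Setup}
Fix $k$ with $n-2\leq k\leq n$. A \emph{trap} is a triple $(Q,V_1,V_2)$, where $V_1$ and $V_2$ are disjoint links in the interior of a body $Q$. It \emph{catches} a pair $(f_1,f_2)$ of singular disks if $(Q,V_i)$ catches $f_i$ for $i=1,2$.

\begin{definition}
A \emph{refinement} of $(Q,V_1,V_2)$ is a countable collection $\cR$ of flat $k$-cells and traps with the following properties.
\begin{itemize}
\item[(R1)] The cells and the bodies of the traps are pairwise disjoint, and their union $|\cR|$ is a compact subset of $Q$.
\item[(R2)] The body of each trap of $\cR$ is open in $|\cR|$.
\item[(R3)] If $(Q,V_1,V_2)$ catches $(f_1,f_2)$, then either some trap of $\cR$ catches $(f_1,f_2)$, or some cell of $\cR$ meets both disks.
\end{itemize}
\end{definition}

By Sierpi\'nski's theorem, a continuum cannot be partitioned nontrivially into countably many closed sets. So the cells and bodies are exactly the components of $|\cR|$.

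Refinements can be composed. If every trap of $\cR$ is exchanged for a refinement of it, the result is again a refinement of $(Q,V_1,V_2)$. Its union is compact because, by (R2), the set removed from $|\cR|$ is open in $|\cR|$.

\begin{theorem}\label{refine}
For every $\varepsilon>0$, every trap has a refinement in which the bodies of all traps have diameter less than $\varepsilon$.
\end{theorem}

Fix $\varepsilon$ for the rest of this section. For $m\geq 1$, an \emph{$m$-chain} for $(Q,V_1,V_2)$ is a sequence $U_0,\dots,U_m$ of connected open subsets of $\Int Q$, each of diameter less than $\varepsilon/2$, such that consecutive sets meet, $V_1\subset U_0$, and $V_2\subset U_m$. Theorem \ref{refine} will follow from two lemmas.

\begin{lemma}\label{start}
Every trap has a finite refinement consisting of traps that have chains.
\end{lemma}

\begin{lemma}\label{shorten}
A trap with an $m$-chain, $m\geq 2$, has a refinement in which every trap has a shorter chain.
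\end{lemma}

\subsection{Proof of Lemma \ref{start}}
Apply Theorem \ref{small} inside disjoint tubes about $V_1$ and $V_2$. We may then assume that every component of these links has a tube of diameter less than $\varepsilon/2$, and that the tubes are disjoint and lie in $\Int Q$.

For each pair $(\lambda,\omega)$ of components of $V_1$ and $V_2$, choose parallel copies $\lambda'$ and $\omega'$, using different copies for different pairs. Join $\lambda'$ to $\omega'$ by an arc in $\Int Q$. By general position, the resulting connected polyhedra can be taken to be disjoint. Their disjoint regular neighborhoods $Q'$ give traps $(Q',\lambda',\omega')$. Each has a chain made of the interiors of thin tubes about $\lambda'$ and $\omega'$ and small balls along the arc.

Suppose $(f_1,f_2)$ is caught. By Lemma \ref{select}, there is a $\lambda$ such that $(Q',\lambda')$ catches $f_1$ for every choice of $\omega$. There is also an $\omega$ such that $(Q',\omega')$ catches $f_2$ for every choice of $\lambda$. The trap belonging to this pair $(\lambda,\omega)$ catches $(f_1,f_2)$. \qed

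\subsection{Proof of Lemma \ref{shorten}}
Let $U_0,\dots,U_m$ be the chain. If $U_0$ meets $U_m$, the trap itself has a $1$-chain. So assume that $U_0\cap U_m=\emptyset$.

The refinement will consist of one cell and infinitely many traps converging to it. The cell runs the whole length of the chain. Each new trap has no need of one of the two end sets $U_0$ and $U_m$.

\subsubsection{Positioning the links}
Choose open balls $O_1\subset U_0\cap U_1$ and $O_2\subset U_{m-1}\cap U_m$. Apply Theorem \ref{position} to $V_1$ in $U_0$ and to $V_2$ in $U_m$. We may then assume that
\[
V_i\setminus\Int B_i\subset O_i\qquad(i=1,2),
\]
where $B_i$ consists of one $(n-2)$-cell in each component of $V_i$. Put $V=V_1\cup V_2$ and $B=B_1\cup B_2$. Choose a tube $V\times I^2$ so thin that
\[
V_1\times I^2\subset U_0,\qquad V_2\times I^2\subset U_m,\qquad (V_i\setminus\Int B_i)\times I^2\subset O_i.
\]

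\subsubsection{The flat cell}
We join the components of $B$ by disjoint bands. A \emph{band} is a locally flat copy of $[0,1]^{n-3}\times[0,1]$ that meets $V$ exactly in its two ends, which are $(n-3)$-cells in $\partial B$. We require a band to leave $V$ diagonally: near an end $E$, it coincides with $E\times\{(s,s):s\geq 0\}$. Since $V$ has codimension two, bands can be built along arcs in general position.

Join the components of $B_1$ in a row by bands in $O_1$, and those of $B_2$ by bands in $O_2$. Then join $B_1$ to $B_2$ by one thin band that runs through $U_1,\dots,U_{m-1}$ in order. The union $g$ of $B$ and the bands is a locally flat $(n-2)$-cell, and hence is flat. After making the tube thinner and rescaling $I^2$, we have
\begin{equation}\label{axes}
g\cap\bigl(V\times([-1,1]e_0\cup[-1,1]e_1)\bigr)=B\times 0.
\end{equation}

Each component of $\partial B$ is an $(n-3)$-sphere, and it is \emph{connected} because $n\geq 4$. So the union of $\partial B$ and the bands is a union of continua $T_1,\dots,T_{m-1}\subset g$ such that consecutive ones meet and
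\begin{equation}\label{trunk}
T_l\subset U_l,\qquad \partial B_1\subset T_1,\qquad \partial B_2\subset T_{m-1}.
\end{equation}

\subsubsection{Two sequences of links}
Choose a collar $\partial B\times[0,1]$ of $\partial B$ in $V\setminus\Int B$. Define $t\colon V\to[0,1]$ to be $0$ on $B$, the collar coordinate on the collar, and $1$ elsewhere. For $j\geq 0$ put
\[
F_j=\{4^{-j-1}\leq t\leq 2\cdot 4^{-j}\},\qquad E_j=\{t\leq 3\cdot 4^{-j}\},\qquad r_j=4^{-j-1}.
\]
Write $e_j$ for $e_0$ or $e_1$ according to the parity of $j$, and define
\[
L_j=\mathsf D(F_j,r_j,e_j),\qquad W_j=\mathsf D(E_j,2r_j,e_j).
\]
Let $L_j^i$ and $W_j^i$ be the parts of these links that lie over $V_i$. They have the following properties.

\begin{itemize}
\item[(a)] The links $L_j$ and $W_j$, $j\geq 0$, are pairwise disjoint and miss $g$.
\item[(b)] For every $j\geq 0$, the link $L_0^i\cup\dots\cup L_{j-1}^i\cup W_j^i$ replaces $V_i$ in $\Int Q$.
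\item[(c)] $L_j^i\subset O_i$, and $L_j^i$ converges to $\partial B_i$ as $j\to\infty$.
\item[(d)] $W_j^1\subset U_0$ and $W_j^2\subset U_m$, and $W_j^i$ converges to $B_i$. Each component of $W_j^i$ has a point in $O_i$, and these points can be chosen so that their distance to $\partial B_i$ tends to zero with $j$.
\end{itemize}

To check (a), first consider two links whose indices have different parity. They can meet only in $V\times 0$. There $L_j$ lies in the levels $t=4^{-j-1}$ and $t=2\cdot4^{-j}$, and $W_j$ lies in the level $t=3\cdot 4^{-j}$. All these levels are distinct and positive. With \eqref{axes}, this also shows that the links miss $g$.

Next consider indices of the same parity. The link $W_j$ is the boundary of $E_j\times[-2r_j,2r_j]e_j$. The interior of this manifold contains $L_j$, and it contains $L_{j'}$ and $W_{j'}$ for $j'=j+2,j+4,\dots$. The latter links miss $L_j$ because $E_{j+2}\cap F_j=\emptyset$. This proves (a).

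For (b), note that the interiors of $F_0,\dots,F_{j-1},E_j$ cover $V$, and that two of these sets with indices of the same parity are disjoint. So Theorem \ref{double} applies.

Statements (c) and (d) follow from the definitions. For the last assertion in (d), use points of $\partial E_j\times 0$ when $j\geq 1$. The link $W_0$ consists of two parallel copies of $V$, so in that case use points lying over $\partial B$.

\subsubsection{The new traps}
A \emph{couple of index $j$} consists of a component of $L_j^1$ and a component of $W_j^2$, or of a component of $W_j^1$ and a component of $L_j^2$. There are finitely many couples of each index.

The components of all the $L_j$ and $W_j$ form a locally finite family in $S^n\setminus g$. Give them disjoint tubes that miss $g$, so thin that (c) and (d) remain true for parallel copies. For each couple choose parallel copies $\lambda_1$ and $\lambda_2$ of its two members, where $\lambda_i$ comes from the member lying over $V_i$. Use different copies for different couples.

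By (c), (d) and \eqref{trunk}, there are connected open sets $U_l^j$, for $1\leq l\leq m-1$ and $j\geq 0$, with these properties:
\begin{itemize}
\item $T_l\subset U_l^j\subset U_l$, and $U_l^j$ converges to $T_l$ as $j\to\infty$;
\item for each couple of index $j$, the copy $\lambda_1$ meets $U_1^j$ and the copy $\lambda_2$ meets $U_{m-1}^j$.
\end{itemize}
Indeed, take $U_l^j=U_l$ for finitely many $j$, and slowly shrinking metric neighborhoods of $T_l$ afterwards.

For each couple in turn, in order of increasing index $j$, join $\lambda_1$ to $\lambda_2$ by an arc that runs through $U_1^j,\dots,U_{m-1}^j$ in order. The union of $g$, all the copies, and the finitely many earlier arcs is a closed set of dimension $n-2$. It therefore separates no connected open set, and we can make the new arc miss it except at its endpoints. Let $\Gamma$ be the union of $\lambda_1$, $\lambda_2$ and the arc. The polyhedra $\Gamma$ are disjoint and miss $g$, and every neighborhood of $g$ contains all but finitely many of them.

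If $\lambda_1$ comes from $L_j^1$, then $\lambda_1\subset U_1$ by (c). In that case $\Gamma$ is a union of continua $\Gamma_l\subset U_l$, $1\leq l\leq m$, such that consecutive ones meet, the first contains $\lambda_1$, and the last contains $\lambda_2$. If instead $\lambda_2$ comes from $L_j^2$, the same is true with $0\leq l\leq m-1$. For fixed $l$, the union of all the $\Gamma_l$ has compact closure in $U_l$, since they can accumulate only on $T_l$ or, for $l=0$ and $l=m$, on $B_1$ and $B_2$.

If $k>n-2$, apply Lemma \ref{thicken} in $\Int Q$ a total of $k-n+2$ times. Exchange $g$, the links, their tubes and the polyhedra $\Gamma$ for their preimages, keeping the same names. Now $g$ is a flat $k$-cell. Property (b) is preserved, because taking preimages is a replacement. The polyhedra $\Gamma$ are still disjoint, miss $g$, and accumulate only on $g$. If the maps are close enough to the identity, the inclusions $\Gamma_l\subset U_l$ persist.

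Choose disjoint regular neighborhoods $Q_\Gamma$ of the polyhedra $\Gamma$ in $\Int Q\setminus g$, so thin that every neighborhood of $g$ contains all but finitely many of them. Let $\cR$ consist of $g$ and the traps $(Q_\Gamma,\lambda_1,\lambda_2)$. Properties (R1) and (R2) hold. The components of the sets $U_l\cap\Int Q_\Gamma$ that contain the $\Gamma_l$ form an $(m-1)$-chain for $(Q_\Gamma,\lambda_1,\lambda_2)$.

\subsubsection{Verification of (R3)}
Suppose the original trap catches $(f_1,f_2)$. Call a component of $L_j^i$ or $W_j^i$ \emph{active} if $(Q_\Gamma,\lambda_i)$ catches $f_i$ for every couple to which that component belongs. By (b) and Lemma \ref{select},
\begin{equation}\label{active}
L_0^i\cup\dots\cup L_{j-1}^i\cup W_j^i\ \text{ has an active component, for all } i \text{ and } j.
\end{equation}

Suppose first that some $L_j^1$ or $L_j^2$ has an active component, and take $j$ minimal with this property. Say that the component belongs to $L_j^1$; the other case is symmetric. By minimality, none of $L_0^2,\dots,L_{j-1}^2$ has an active component. So $W_j^2$ has one, by \eqref{active}. These two active components form a couple, and its trap catches $(f_1,f_2)$.

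Suppose instead that no $L_j^i$ has an active component. By \eqref{active}, every $W_j^i$ has one. Then each of $f_1$ and $f_2$ meets a body of index $j$ for every $j$. These bodies accumulate only on $g$, so both disks meet $g$ by compactness. This proves (R3), and with it Lemma \ref{shorten}. \qed

\begin{remark}
Nothing in this argument can be expected to work for $n=3$, in view of \cite{DS}, and the point of failure is \eqref{trunk}. For $n=3$ the components of $B$ are arcs, and a set in $g$ joining the two ends of one of them must contain the whole arc. For $n\geq 4$ the boundary of a large cell can be both small and connected.
\end{remark}

\subsection{Proof of Theorem \ref{refine}}
Suppose a trap $(Q,V_1,V_2)$ has a $1$-chain. The connected open set $U_0\cup U_1$ has diameter less than $\varepsilon$, and it contains a body $Q'$ with $V_1\cup V_2\subset\Int Q'$. By Lemma \ref{localize}, the single trap $(Q',V_1,V_2)$ is a refinement of the required kind.

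Lemma \ref{shorten}, composition of refinements, and induction on $m$ now give the theorem for every trap with an $m$-chain. Lemma \ref{start} and one more composition give it for all traps. \qed

\section{Proof of the Main Result}\label{MainSection}

Let $V_1$ and $V_2$ be unknotted $(n-2)$-spheres lying in disjoint balls in $\R^n$. Let $\gamma_i$ be a meridian of $V_i$, bounding an embedded disk $D_i$ in the corresponding ball. Thus $D_1\cap D_2=\emptyset$. Let $Q$ be a body that contains $V_1\cup V_2$ in its interior and misses $\gamma_1\cup\gamma_2$.

\begin{lemma}\label{base}
Let $f$ be a singular disk whose boundary misses $Q$ and has linking number $\pm1$ with $V_i$. Then $(Q,V_i)$ catches $f$.
\end{lemma}

\begin{proof}
Compose a homotopy equivalence $S^n\setminus V_i\to S^1$ with an essential loop in $K$, obtaining $\Phi\colon S^n\setminus V_i\to K$. Then $\Phi f|\partial D^2$ is essential. An extension of $\Phi f|f^{-1}(\partial Q)$ over $f^{-1}(Q)$, together with $\Phi f$ on the rest of $D^2$, would be a null homotopy of this loop.
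\end{proof}

\noindent\textbf{Proof of Theorem \ref{MainTheorem}.}
Let $\cR_0$ consist of the trap $(Q,V_1,V_2)$. Obtain $\cR_r$ from $\cR_{r-1}$ by keeping the cells and refining every trap by Theorem \ref{refine}, with $\varepsilon=1/r$. Each $\cR_r$ is a refinement of the original trap. Put
\[
Z=\bigcap_{r}|\cR_r|.
\]
Let $G$ consist of the components of the compact set $Z$ and the points of $S^n\setminus Z$. Any such decomposition is upper semicontinuous.

A component of $Z$ lies in a single cell or body of each $\cR_r$. If it is nondegenerate, it cannot lie in a body for large $r$, so it is one of the cells. Conversely, each cell is a component of $Z$. Hence the nondegenerate elements of $G$ are countably many flat $k$-cells.

Suppose $(Q,V_1,V_2)$ catches $(f_1,f_2)$. We claim that some element of $G$ meets both disks. If no cell does, then by (R3) both disks meet a common body of diameter less than $1/r$ for every $r$. So the disks intersect, and the element containing a common point meets both.

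Now assume that $G$ is shrinkable, and let $\pi$ be the quotient map. By Lemma \ref{known}(2), there is a homeomorphism $h$ of $S^n$, with $\pi h$ as close to $\pi$ as we please, such that no set $h(g)$ meets both $D_1$ and $D_2$. The map $\pi$ takes the saturated open set $S^n\setminus Q$ homeomorphically onto an open set. So we may assume that $h^{-1}$ moves the points of $\gamma_i$ so little that $h^{-1}(\gamma_i)$ misses $Q$ and still links $V_i$ once.

By Lemma \ref{base}, the trap catches the pair of disks $h^{-1}(D_1)$ and $h^{-1}(D_2)$. Some $g\in G$ therefore meets both, and then $h(g)$ meets both $D_1$ and $D_2$. This contradiction shows that $G$ is not shrinkable.

Finally, $S^n/G$ is connected and contains an open $n$-cell as an open subset. If it were a manifold, it would have dimension $n$, and $G$ would be shrinkable by Lemma \ref{known}(3). \qed

\section{Questions}

\begin{enumerate}
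\item Is a countable decomposition shrinkable if its elements are the images of starlike sets under ambient homeomorphisms with a common bi-Lipschitz constant? Our construction gives no such bound.
\item For which cellular sets $C\subset S^n$ is every decomposition into points and countably many ambient copies of $C$ shrinkable?
\item In a null decomposition, the elements of diameter at least $\varepsilon$ form a finite subset of the quotient. Does Bean's theorem remain true if, for each $\varepsilon>0$, this set is only required to have finitely many limit points?
\end{enumerate}

\end{document}
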